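\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Central values in a fourfold convolution]
{Central values in a fourfold convolution\\ of families of modular $L$-functions}
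\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_4$ run independently through the holomorphic Hecke cusp forms of full level whose weights are of size $K$ and in general position. We evaluate the harmonic average of the central value of the degree $16$ function $L(s,f_1\times f_2\times f_3\times f_4)$, with an error term that saves a power of $K$. The main term is the linear polynomial in $\log K$ predicted for a symplectic family. It follows, unconditionally, that $\gg K^{4-\eps}$ of these central values are non-zero. We also show that the $1$-level density of the family is symplectic for Fourier support in $(-1/2,1/2)$; under GRH this gives non-vanishing for a quarter of the family. The proofs rest on a reciprocity law for products of four Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}\ \\

Much of what is known about central values of $L$-functions comes from averaging over families. One expects each family to have a symmetry type, which governs both its zeros near the central point \cite{KaSa} and the moments of its central values \cite{CFKRS}. Rankin--Selberg convolution builds new families from old ones, and Due\~nez and Miller \cite{DM} showed, for the $1$-level density with small support, that symmetry types multiply under this operation. Holomorphic cusp forms have orthogonal symmetry. Hence the functions $L(s,f_1\times\cdots\times f_j)$ should form an orthogonal family when $j$ is odd and a symplectic family when $j$ is even. The corresponding predictions for central values become harder to confirm as $j$ grows, since each new factor doubles the degree.

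For two factors much is known. Kowalski, Michel and VanderKam \cite{KMV} computed moments and proved non-vanishing in the level aspect with one form fixed; see \cite{WW} for recent work in the weight aspect. Shashkov \cite{Sh} studied the low-lying zeros when both forms vary. For three factors the central value is essentially the square of a period. This leads to first moments and non-vanishing theorems, due to Feigon and Whitehouse \cite{FW} and Guan \cite{Gu} in the level aspect and to Huang \cite{Hu} in the weight aspect. Blomer, Li and Miller \cite{BLM} treated degree $8$ convolutions on ${\rm GL}_4\times{\rm GL}_2$ by spectral reciprocity.

For four factors, Ramakrishnan \cite{Ram} established the analytic continuation and functional equation, and showed that the root number is $+1$. Here the central point is not critical in the sense of Deligne, and the central value is not known to be non-negative. As far as we know, no moment of these values has been evaluated, and it has been open whether $L(1/2,f_1\times f_2\times f_3\times f_4)\neq0$ for infinitely many quadruples of distinct forms of full level. We settle both questions.

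\subsection{The Convolved Family}\ \\

For $k$ even let $\cH_k$ be the set of normalized Hecke cusp forms of weight $k$ for ${\rm SL}_2(\Z)$. For $f\in\cH_k$ write
\[
L(s,f)\ =\ \sum_{n\ge1}\frac{\lambda_f(n)}{n^s}\ =\ \prod_p\det(1-A_f(p)p^{-s})^{-1},\qquad \omega_f\ =\ \frac{2\pi^2}{(k-1)L(1,\sym^2f)}.
\]
By Deligne's theorem we may take $A_f(p)\in{\rm SU}(2)$. To $\bff=(f_1,\dots,f_4)$ with $f_i\in\cH_{k_i}$ we attach $\kappa_i=k_i-1$ and
\be
L(s,\bff)\ =\ \prod_p\det\bigl(1-A_{f_1}(p)\otimes\cdots\otimes A_{f_4}(p)\,p^{-s}\bigr)^{-1}\ =\ \sum_{n\ge1}\frac{\lambda_\bff(n)}{n^s}.
\ee

\begin{defi}[General position]\label{def:family}
Let $P(\bft)=\prod|t_1\pm t_2\pm t_3\pm t_4|$, the product being over the eight choices of signs. Let $\Omega$ be the set of $\bft\in(0,\infty)^4$ with distinct coordinates and $P(\bft)\ne0$. Fix a smooth function $\Phi$ with compact support in $\Omega$, and for large $K$ put
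\be\label{eq:average}
\langle X\rangle\ =\ \Bigl(\frac2K\Bigr)^4\sum_{k_1,\dots,k_4\ {\rm even}}\Phi\Bigl(\frac{\kappa_1}K,\dots,\frac{\kappa_4}K\Bigr)\sum_{f_i\in\cH_{k_i}}\omega_{f_1}\cdots\omega_{f_4}\,X(\bff).
\ee
\end{defi}

The average involves $\asymp K^8$ quadruples, and $\langle1\rangle\to\int\Phi$ by the Petersson formula. General position ensures that every $L(s,\bff)$ that occurs is entire and has analytic conductor $\asymp K^{16}$.

\subsection{Main Results}\ \\

\begin{thm}\label{thm:moment}
There is an absolute constant $\delta>0$ such that
\be\label{eq:moment}
\bigl\langle L(\tfrac12,\bff)\bigr\rangle\ =\ \zeta(2)^2\zeta(3)\int\Phi(\bft)\Bigl(8\log\frac K{4\pi}+\log P(\bft)+C_0\Bigr)d\bft+O_\Phi(K^{-\delta}),
\ee
where $C_0=2\gamma_0+8\zeta'(2)/\zeta(2)+6\zeta'(3)/\zeta(3)$ and $\gamma_0$ is Euler's constant.
\end{thm}

\begin{cor}\label{cor:nonvanishing}
Let $\Omega'\subset\Omega$ be open and non-empty, and let $\eps>0$. For large $K$ there are $\gg K^{4-\eps}$ quadruples $\bff$ with $(\kappa_1,\dots,\kappa_4)\in K\Omega'$ and $L(1/2,\bff)>0$.
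\end{cor}

\begin{rek}
The main term in \eqref{eq:moment} is the one given by the recipe of \cite{CFKRS}. It arises from $\zeta(2s)\zeta(4s)^2\zeta(6s)$, whose pole at $s=1/2$ reflects the symplectic symmetry. The constant $\delta$ is effective but small, and we have not computed it.
\end{rek}

The same estimates apply to the low-lying zeros. Write the non-trivial zeros of $L(s,\bff)$ as $1/2+i\gamma_\bff$, where $\gamma_\bff$ need not be real.

\begin{thm}\label{thm:density}
Let $\phi$ be an even Schwartz function with $\widehat\phi$ supported in $(-1/2,1/2)$. Then
\be\label{eq:density}
\Bigl\langle\sum_{\gamma_\bff}\phi\Bigl(\gamma_\bff\frac{\log K^{16}}{2\pi}\Bigr)\Bigr\rangle\ =\ \Bigl(\widehat\phi(0)-\frac12\phi(0)\Bigr)\langle1\rangle+O\Bigl(\frac1{\log K}\Bigr).
\ee
If $\Phi\ge0$ and the functions $L(s,\bff)$ satisfy GRH, then the quadruples with $L(1/2,\bff)\ne0$ carry weight at least $(1/4-o(1))\langle1\rangle$.
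\end{thm}

\begin{rek}
The following heuristic explains the difficulty. The approximate functional equation has about $K^8$ terms, as many as the family has members. For $n$ of this size the average of $\lambda_f(n)$ over one family is typically of size $K^{-1}$. Multiplying four such averages and summing their absolute values against $n^{-1/2}$ gives a quantity of size $1$. Thus even optimal bounds for the separate families do not yield \eqref{eq:moment}; one needs cancellation between them.
\end{rek}

That cancellation is supplied by Theorem \ref{thm:key}. We multiply four Petersson formulas and apply Poisson summation in their common index, as Herman \cite{He} did for two Kuznetsov formulas. Additive reciprocity then cancels part of the archimedean phase, a device familiar from \cite{CI,BK}. For pairwise coprime moduli $c_1,\dots,c_4$ and a dual frequency $h\neq0$, the phase that remains is
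\[
e\Bigl(-\frac{c_1c_2c_3c_4(\pm\bar c_1\pm\bar c_2\pm\bar c_3\pm\bar c_4)^2}{h}\Bigr).
\]
Its sum over two of the moduli reduces to a Gauss sum and a Sali\'e sum, and has square-root cancellation.

In \S\ref{sec:review} we collect the facts we need about $L(s,\bff)$ and the Petersson formula. We estimate sums of products of four Kloosterman sums in \S\ref{sec:kloosterman}, and deduce the main results in \S\ref{sec:proofs}. Appendix \ref{sec:bessel} contains the proof of a lemma on Bessel functions.

\section{Number Theory Review}\label{sec:review}

We write $e(x)=e^{2\pi ix}$ and $\widehat F(y)=\int F(x)e(-xy)\,dx$. The letter $\eps$ denotes an arbitrarily small positive number, not always the same. A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for every $A$. We often use the divisor bound, and the following counts of integers up to $X$: there are $O(X^{1/2})$ squarefull ones, $O(X^{1/3})$ cubefull ones, and $O((mX)^\eps)$ dividing a power of a given $m$.

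The Kloosterman sum $S(m,n;c)=\sum^*_{a\bmod c}e((ma+n\bar a)/c)$ satisfies the Weil bound $|S(m,n;c)|\le\tau(c)\sqrt c$ when $(n,c)=1$, and
\be\label{eq:twisted}
S(m,1;cc')\ =\ S(m\overline{c'}^{\,2},1;c)\,S(m\bar c^{\,2},1;c')\qquad\text{if }(c,c')=1.
\ee
For a Schwartz function $F$ and real $\lambda\ne0$ we have the Fresnel identity
\be\label{eq:fresnel}
\int F(y)e\bigl(\lambda(y-y_0)^2\bigr)dy\ =\ \frac{e({\rm sgn}(\lambda)/8)}{\sqrt{2|\lambda|}}\int\widehat F(z)\,e\Bigl(zy_0-\frac{z^2}{4\lambda}\Bigr)dz.
\ee

\subsection{The $L$-function and Its Coefficients}\ \\

Suppose $\bft=(\kappa_1,\dots,\kappa_4)/K\in\Omega$. Forms of full level are not dihedral, and forms of different weights are not twists of one another. By \cite[Theorem M]{Ram}, $f_1\boxtimes f_2$ and $f_3\boxtimes f_4$ are therefore cuspidal on ${\rm GL}_4$. They are self-dual, and they are distinct because $\kappa_1+\kappa_2\ne\kappa_3+\kappa_4$. Their Rankin--Selberg $L$-function is $L(s,\bff)$, with gamma factor
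\[
\gamma(s,\bft)\ =\ \prod\Gamma_\C\bigl(s+\tfrac K2|t_1\pm t_2\pm t_3\pm t_4|\bigr),\qquad\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s).
\]
Hence $\gamma(s,\bft)L(s,\bff)$ is entire and bounded in vertical strips \cite{JPS,MW,GS}. It is invariant under $s\mapsto1-s$, the root number being $1$ by \cite[Theorem 4.3.4]{Ram}. The approximate functional equation \cite[Theorem 5.3]{IK} reads
\be\label{eq:afe}
L(\tfrac12,\bff)=2\sum_{n\ge1}\frac{\lambda_\bff(n)}{\sqrt n}\mathcal V(n,\bft),\qquad \mathcal V(y,\bft)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(\frac12+u,\bft)}{\gamma(\frac12,\bft)}\,\frac{e^{u^2}}{y^u}\,\frac{du}u.
\ee
By Stirling's formula, for $\bft$ in a compact subset of $\Omega$ and every fixed $A>0$,
\be\label{eq:Vbound}
(y\partial_y)^j\partial_\bft^{\mathbf a}\,\mathcal V(y,\bft)\ \ll_{j,\mathbf a,A}\ (K^8/y)^A.
\ee

\begin{lem}\label{lem:coefficients}
There are integers $0\le M(n,\bfd)\ll n^\eps$, indexed by $\bfd=(d_1,\dots,d_4)$ and vanishing unless each $d_i^2$ divides $n$, such that
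\be\label{eq:coefficients}
\lambda_\bff(n)\ =\ \sum_\bfd M(n,\bfd)\prod_{i=1}^4\lambda_{f_i}(n/d_i^2).
\ee
They have the following properties.
\begin{enumerate}
\item Let $d=d_1d_2d_3d_4$. Then $M(n,\bfd)=\sum_{l\mid(n,d^2)}M'(l,\bfd)$, where $M'(l,\bfd)\ll d^\eps$ vanishes unless each $d_i^2$ divides $l$.
\item Put $a(v^2)=M(v^2,(v,v,v,v))$, and $a(n)=0$ if $n$ is not a square. Then $\sum a(n)n^{-s}=\zeta(2s)\zeta(4s)^2\zeta(6s)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\lambda_\bff(p^v)$ is a value of the character of ${\rm SL}_2(\C)^4$ on $\sym^v((\C^2)^{\otimes4})$. Let $M(p^v,(p^{j_1},\dots,p^{j_4}))$ be the multiplicity in this space of the representation with highest weight $(v-2j_i)_i$, and extend by multiplicativity. This gives \eqref{eq:coefficients}, with $M(n,\bfd)\le\tau_{16}(n)$.

The weight $(v-2j_i)_i$ has multiplicity $m_v(\mathbf j)$, the number of multisets of at most $v$ non-zero vectors in $\{0,1\}^4$ with sum $\mathbf j$. If every $2j_i\le v$, the corresponding representation has multiplicity $\sum_{\boldsymbol\eta\in\{0,1\}^4}(-1)^{\eta_1+\dots+\eta_4}m_v(\mathbf j-\boldsymbol\eta)$. This depends on $v$ only through $\min(v,j_1+\dots+j_4)$. Thus $M(n,\bfd)$ depends on $n$ only through $(n,d^2)$, and (1) follows by M\"obius inversion.

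Finally, $a(p^v)$ is the dimension of the space of invariants of degree $v$. The invariants of ${\rm SL}_2(\C)^4$ on $(\C^2)^{\otimes4}$ form a polynomial ring with generators of degrees $2,4,4,6$ (see \cite{LT}), which is (2).
\end{proof}

\subsection{Averaging over One Family}\ \\

By a \emph{weight} we mean a smooth complex-valued function $\psi$ with compact support in $(0,\infty)$. Put $\Delta^0_\psi=\frac2K\sum_{k\ {\rm even}}\psi(\frac{k-1}K)$, and define $\Delta_\psi$ and $E_\psi$ by
\be\label{eq:Delta}
\Delta_\psi(m)\ =\ \frac2K\sum_{k\ {\rm even}}\psi\Bigl(\frac{k-1}K\Bigr)\sum_{f\in\cH_k}\omega_f\lambda_f(m)\ =\ \Delta_\psi^0\,\delta_{m,1}+E_\psi(m).
\ee
Deligne's bound gives $E_\psi(m)\ll\tau(m)$. The next lemma is a form of the averaged Petersson formula of \cite[\S8]{ILS}; it is proved in Appendix \ref{sec:bessel}.

\begin{lem}\label{lem:bessel}
There are smooth functions $W^\pm_\psi(x)$, vanishing for $x\le K^{2-\eps}$ and satisfying $(x\partial_x)^jW_\psi^\pm\ll_jK^{j\eps}$, such that for $m\le K^{O(1)}$ we have, up to a negligible error,
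\be\label{eq:E}
E_\psi(m)\ =\ \sum_\pm\sum_{c\ge1}\frac{S(m,1;c)}{(4\pi c)^{1/2}m^{1/4}}\,e\Bigl(\pm\frac{2\sqrt m}c\Bigr)W_\psi^\pm\Bigl(\frac{4\pi\sqrt m}c\Bigr).
\ee
If $\psi$ and $\psi'$ have disjoint supports, then
\be\label{eq:orthogonality}
\int_0^\infty\bigl(W_\psi^+W_{\psi'}^-+W_\psi^-W_{\psi'}^+\bigr)(x)\,\frac{dx}{x^2}\quad\text{is negligible.}
\ee
\end{lem}

Throughout, implied constants depend on a weight only through its support and bounds for finitely many of its derivatives.

\section{Products of Four Kloosterman Sums}\label{sec:kloosterman}

Let $\psi_1,\dots,\psi_4$ and $w$ be weights, with $w$ supported in $[1/2,2]$. Write $E_i=E_{\psi_i}$ and $W_i^\pm=W^\pm_{\psi_i}$. Let $r_i=r\rho_i^2$ with $r,\rho_1,\dots,\rho_4$ positive integers, and suppose that $R=2r_1r_2r_3r_4\le K$. \emph{In this section $X\lesssim Y$ means that $X\ll K^\eps R^{A}Y$ for some absolute constant $A$.}

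\begin{thm}\label{thm:key}
For $N\le K^{8+\eps}$ we have
\be\label{eq:key}
\cS\ :=\ \sum_{n\ge1}w\Bigl(\frac nN\Bigr)\prod_{i=1}^4E_i(r_in)\ \lesssim\ NK^{-4}+N^{1/2}K^{-1/22}.
\ee
If the $\psi_i$ have pairwise disjoint supports, the term $NK^{-4}$ may be omitted.
\end{thm}

Taking $r_i=1$ and the weights $\psi,\psi,\overline\psi,\overline\psi$, and summing over dyadic $N$, we obtain the following.

\begin{cor}\label{cor:fourth}
For $X\le K^{8+\eps}$ we have
\[
\sum_{m\le X}|E_\psi(m)|^4\ \ll\ K^\eps\bigl(XK^{-4}+X^{1/2}K^{-1/22}\bigr).
\]
\end{cor}

\subsection{Poisson Summation}\ \\

Put $Z=N^{1/4}$ and insert \eqref{eq:E} four times, with moduli $c_i$ and signs $\sigma_i$. The support of $W_i^\pm$ forces
\be\label{eq:csize}
c_i\ \lesssim\ Z^2K^{-2}\ \lesssim\ Z.
\ee
In particular we may assume $K\lesssim Z$. Let
\[
c=c_1c_2c_3c_4,\qquad c^*={\rm lcm}(c_1,\dots,c_4),\qquad\beta=\sum_i\frac{\sigma_i\sqrt{r_i}}{c_i}.
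\]
Opening the Kloosterman sums and applying Poisson summation in $n$ gives, up to a negligible error,
\be\label{eq:poisson}
\cS\ =\ \sum_{\sigma_1,\dots,\sigma_4}\ \sum_{\bfc}\frac1{\sqrt c}\sum_{h\in\Z}\cC(\bfc,h)\,\cI(\bfc,\xi),\qquad\xi=\frac h{c^*}.
\ee
Here
\[
\cC(\bfc,h)=\sums_{\substack{a_i\bmod c_i\\ \sum r_ia_i/c_i\equiv\xi\bmod1}}e\Bigl(\sum_i\frac{\bar a_i}{c_i}\Bigr),\qquad\cI(\bfc,\xi)=\int_0^\infty U(x,\bfc)\,e(\xi x+2\beta\sqrt x)\frac{dx}x,
\]
\[
U(x,\bfc)\ =\ \frac{w(x/N)}{(4\pi)^2(r_1r_2r_3r_4)^{1/4}}\prod_iW_i^{\sigma_i}\Bigl(\frac{4\pi\sqrt{r_ix}}{c_i}\Bigr).
\]
The function $U$ is bounded, and each application of $x\partial_x$ or $c_i\partial_{c_i}$ costs a factor $O(K^\eps)$. So $\cI\ll1$, and repeated integration by parts lets us discard all terms except those with
\be\label{eq:resonance}
1+|\xi|N\ \lesssim\ 1+|\beta|Z^2\ \lesssim\ 1+|\xi|N.
\ee
The image of the homomorphism $(a_i)\mapsto\sum r_ia_i/c_i$ from $\prod\Z/c_i\Z$ to $\mathbb Q/\Z$ contains $R/c^*$. Counting its fibers gives
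\be\label{eq:Ctrivial}
|\cC(\bfc,h)|\ \le\ Rc/c^*.
\ee
Let $\cS_0$ and $\cS_1$ be the parts of \eqref{eq:poisson} with $h=0$ and $h\ne0$. Theorem \ref{thm:key} follows from Lemmas \ref{lem:zero} and \ref{lem:nonzero} below.

\subsection{The Zero Frequency}\ \\

\begin{lem}\label{lem:zero}
We have $\cS_0\lesssim NK^{-4}$. If the $\psi_i$ have pairwise disjoint supports, then $\cS_0\lesssim Z^{2-1/12}$.
\end{lem}

\begin{proof}
The number $\cC(\bfc,0)$ is the mean of $\prod S(r_in,1;c_i)$ over $n\bmod c^*$. By \eqref{eq:twisted} it is a product of local means. If $p\nmid R$ divides exactly one $c_i$, the local mean is zero. For the remaining $\bfc$ we write
\[
c_i\ =\ t_i\prod_{j\ne i}d_{ij},\qquad t=t_1t_2t_3t_4.
\]
Here $d_{ij}=d_{ji}$ is the product of the primes $p\nmid R$ with $p\mid(c_i,c_j)$ and $p^2\,\|\,c$, so that $t$ is a cubefull number times a divisor of a power of $R$. There are $\lesssim X^{1/3}$ such $t\le X$, and for each $t$ there are $\lesssim\sqrt{X/t}$ tuples with $c\le X$.

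For units $\alpha,\alpha'$ modulo $q$, opening the sums shows that
\be\label{eq:ramanujan}
\frac1q\sum_{n\bmod q}S(\alpha n,1;q)S(\alpha'n,1;q)\ =\ \sums_{a\bmod q}e\Bigl(\frac{a(\alpha-\alpha')}q\Bigr).
\ee
We use this at the primes dividing $d_{ij}$, and the Weil bound at those dividing $t$. With $s_{ij}=r_i(c_j/d_{ij})^2-r_j(c_i/d_{ij})^2$ we get
\be\label{eq:Czero}
\frac{|\cC(\bfc,0)|}{\sqrt c}\ \lesssim\ \prod_{i<j}\frac{(d_{ij},s_{ij})}{d_{ij}}\ \le\ 1.
\ee
The terms with $c\le X$ therefore contribute $\lesssim\sqrt X$. By \eqref{eq:csize} this proves the first claim.

Now let the supports be disjoint. Call $i$ and $j$ \emph{linked} if $c_i/\rho_i=c_j/\rho_j$, that is, if $s_{ij}=0$. This is an equivalence relation. Consider first the tuples in which some index $i$ is linked to no other.
\begin{itemize}
\item Those with $t>Z^{1/2}$ contribute $\lesssim Z^2\sum_{t>Z^{1/2}}t^{-1/2}\lesssim Z^{2-1/12}$.
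\item Suppose $d_{ij}>Z^{1/12}$ for some $j$. Fix the other variables $t_k$, $d_{kl}$. They determine $s_{ij}\ne0$, and $\sum_{d\le X}(d,s_{ij})\le\tau(|s_{ij}|)X$. By \eqref{eq:Czero} these tuples contribute $\lesssim Z^{2-1/12}$.
\item In all other cases $c_i\le Z^{3/4}$, so $c\lesssim Z^{15/4}$ and the contribution is $\lesssim Z^{15/8}$.
\end{itemize}

In the tuples that are left, the indices fall into two linked pairs. Only $\lesssim Z$ tuples have all four indices linked, so we may treat the three pairings separately. Suppose that $1,2$ are linked and $3,4$ are linked. Fix $c_3,c_4,\sigma_3,\sigma_4$, for which there are $\lesssim Z$ choices. It suffices to show that the sum over $c_1,c_2,\sigma_1,\sigma_2$ is $\lesssim Z^{1/2}$.

If $\sigma_1=\sigma_2$, then $\beta$ is $\pm2\sqrt{r_1}/c_1$ plus a fixed number. The condition $|\beta|\lesssim Z^{-2}$ from \eqref{eq:resonance} leaves $\lesssim1$ values of $c_1$.

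If $\sigma_1=-\sigma_2$, then $\beta$ does not depend on $c_1$. Write $c_1=mc_1'$ and $c_2=mc_2'$, where $m$ is the largest divisor of $c_1$ (equivalently, of $c_2$) coprime to $Rc_3c_4$. There are $\lesssim1$ choices for $c_1'$, and $c_1'$ determines $c_2'$. If $c_1'>Z^{1/2}$ there are $\lesssim Z^{1/2}$ values of $m$, so assume $c_1'\le Z^{1/2}$. By \eqref{eq:twisted} and \eqref{eq:ramanujan},
\[
\frac{\cC(\bfc,0)}{\sqrt c}\ =\ \frac{\varphi(m)}m\,\Pi(m),
\]
where $\Pi\lesssim1$ has period $q={\rm lcm}(c_1',c_2')\lesssim Z^{1/2}$. Add the two choices of signs, and fix $x$ in the integral $\cI$. We are left with
\be\label{eq:msum}
\sum_{(m,Rc_3c_4)=1}\frac{\varphi(m)}m\,\Pi(m)\,W\Bigl(\frac ym\Bigr),\qquad W=W_1^+W_2^-+W_1^-W_2^+,
\ee
where $y=4\pi\sqrt{r_1x}/c_1'$. By M\"obius inversion, the sum of $\varphi(m)/m$ over the $m\le X$ that are coprime to $Rc_3c_4$ and lie in a given class modulo $q$ is $\alpha X+O(K^\eps)$ for $X\le K^{O(1)}$, with $0\le\alpha\le1$ independent of $X$. The function $m\mapsto W(y/m)$ is bounded and has total variation $\lesssim1$ on $[1,\infty)$. Its integral over $(0,\infty)$ is negligible by \eqref{eq:orthogonality}. By partial summation each class contributes $\lesssim1$ to \eqref{eq:msum}, so \eqref{eq:msum} is $\lesssim Z^{1/2}$.
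\end{proof}

\subsection{A Reciprocity Law}\ \\

Write $c_i=g_ib_i$, where $g_i$ is the part of $c_i$ composed of primes that divide $R$ or some $c_j$ with $j\neq i$. Put
\[
g=g_1g_2g_3g_4,\quad G={\rm lcm}(g_1,\dots,g_4),\quad D=g/G,\quad b=b_1b_2b_3b_4,\quad u_i=\sigma_i\rho_iG/g_i.
\]
Then $c^*=Gb=c/D$. Every prime factor of $g$ divides $R$ or at least two of the $g_i$. Given such a $\bfg$, the only conditions on the $b_i$ are that they be pairwise coprime and coprime to $GR$.

\begin{lem}\label{lem:reciprocity}
Let $h\ne0$. Then $\cC(\bfc,h)=0$ unless $(b,h)=1$, in which case
\be\label{eq:reciprocity}
\cC(\bfc,h)\,e\Bigl(-\frac{\beta^2}\xi\Bigr)\ =\ \cD(\mathbf b)\,e\Bigl(-\frac{rb\,(u_1\bar b_1+\dots+u_4\bar b_4)^2}{hG}\Bigr).
\ee
Here $\bar b_i$ is the inverse of $b_i$ modulo $hG$. The function $\cD$, which depends on $\bfg$ and $h$, is defined whenever $(b,G)=1$, has period $G$ in each $b_i$, and satisfies $|\cD|\le RD$.
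\end{lem}

\begin{proof}
Put $G_i=G/g_i$. The condition in $\cC(\bfc,h)$ is $\sum r_ia_iG_i(b/b_i)\equiv h\bmod Gb$, and
\[
\frac{\bar a_i}{c_i}\ \equiv\ \frac{\overline{a_ib_i}}{g_i}+\frac{\overline{a_ig_i}}{b_i}\pmod1.
\]
The condition modulo $G$ involves only the classes $a_i\bmod g_i$. Let $\cD(\mathbf b)$ be the sum of $e(\sum\overline{a_ib_i}/g_i)$ over its solutions in units. It has period $G$, and it is bounded by $RD$ as in \eqref{eq:Ctrivial}.

Modulo $b_i$ the condition is $r_ia_iG_i(b/b_i)\equiv h$. It requires $(b_i,h)=1$, and then it determines $a_i$, with $\overline{a_ig_i}\equiv ru_i^2(b/b_i)\overline{hG}\bmod b_i$. Since
\[
\frac{\overline{hG}}{b_i}\ \equiv\ \frac1{hGb_i}-\frac{\bar b_i}{hG}\pmod1,
\]
we obtain
\[
\cC(\bfc,h)\ =\ \cD(\mathbf b)\,e\Bigl(\frac{rb}{hG}\sum_iu_i^2\bigl(b_i^{-2}-\bar b_i^{\,2}\bigr)\Bigr).
\]
On the other hand $\beta^2/\xi=\frac{rb}{hG}(\sum u_i/b_i)^2$. The diagonal terms of this square cancel the terms $b_i^{-2}$ above. For $i\ne j$ the integer $b/(b_ib_j)$ is congruent to $b\bar b_i\bar b_j$ modulo $hG$. This proves \eqref{eq:reciprocity}.
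\end{proof}

\begin{lem}\label{lem:complete}
Let $p$ be an odd prime, let $v,\alpha,m,m'$ be integers with $p\nmid v$, and put
\[
\mathcal K\ =\ \sums_{x,y\bmod p^j}e\Bigl(\frac{vxy(\alpha+\bar x+\bar y)^2+mx+m'y}{p^j}\Bigr).
\]
Then $|\mathcal K|\le(j+1)p^{3j/2}$. If $j=1$ and $p\nmid\alpha$, then $|\mathcal K|\le3p$.
\end{lem}

\begin{proof}
For fixed $x$ the sum over $y$ has the same absolute value as $S(vx(\alpha+\bar x)^2+m',vx;p^j)$. This gives the first bound.

For the second put $x=ty$, so that the numerator becomes $vt(\alpha y+1+\bar t)^2+(mt+m')y$. Including $y=0$ changes the sum by less than $p$. With $z=\alpha y+1+\bar t$ the numerator is $vtz^2+\bar\alpha(mt+m')(z-1-\bar t)$. The sum over $z\bmod p$ is a Gauss sum. Up to a constant of absolute value $\sqrt p$ it equals
\[
\Bigl(\frac tp\Bigr)\,e\Bigl(-\frac{\overline{4vt}\,\bar\alpha^2(mt+m')^2+\bar\alpha(mt+m')(1+\bar t)}p\Bigr).
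\]
The last numerator has the form $A_0+A_1t+A_2\bar t$. So the sum over $t$ is a Sali\'e sum, a Gauss sum or zero, and is at most $2\sqrt p$ in absolute value.
\end{proof}

\subsection{The Non-Zero Frequencies}\ \\

\begin{lem}\label{lem:nonzero}
We have $\cS_1\lesssim Z^{2-1/22}$.
\end{lem}

\begin{proof}
Fix the signs. By smooth dyadic partitions of unity we restrict to $c_i\asymp C_i$ and $|\xi|N\asymp T$. Put $C=C_1C_2C_3C_4$ and $Y=Z^4/C$. By \eqref{eq:csize} and \eqref{eq:resonance},
\be\label{eq:YT}
Y\gtrsim1,\qquad YC_i\gtrsim Z,\qquad T\lesssim ZY.
\ee

\medskip\noindent\emph{Step 1: Small $T$.} Suppose $T\le Z^{1/4}$. For each $\bfc$ there are $\ll Tc^*/N$ values of $h\ne0$, so $\sum_h|\cC(\bfc,h)|\lesssim Z^{1/4}$ by \eqref{eq:Ctrivial}. Let $C_j$ be the largest $C_i$. Once the other moduli are fixed, the condition $|\beta|\lesssim Z^{-7/4}$ leaves $\lesssim Z^{1/4}$ values of $c_j$. The contribution is therefore $\lesssim Z^{1/2}C^{1/2}/C_j\lesssim Z^{3/2}$. From now on $T>Z^{1/4}$.

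\medskip\noindent\emph{Step 2: The integral.} Substitute $x=Ny^2$, and put $U_1(y)=2U(Ny^2,\bfc)/y$ for $y>0$ and $U_1(y)=0$ otherwise. By \eqref{eq:fresnel}, with $y_0=-\beta/(\xi Z^2)$,
\[
\cI(\bfc,\xi)\ =\ e\Bigl(-\frac{\beta^2}\xi\Bigr)\frac{e(\pm1/8)}{\sqrt{2|\xi|N}}\int\widehat U_1(z)\,e\Bigl(zy_0-\frac{z^2}{4\xi N}\Bigr)dz.
\]
The transform $\widehat U_1$ and its derivatives decay rapidly beyond $|z|=K^\eps$. Hence the last integral is $\lesssim1$, and each application of $\partial_{y_0}$, $\xi\partial_\xi$ or $c_i\partial_{c_i}$ to it costs a factor $\lesssim1$. Integrating by parts in $z$, we may also insert a smooth cutoff to $|y_0|\lesssim1$.

Fix $h$ and $\bfg$, and regard $\xi=hD/c$ and $y_0$ as functions of real variables $c_i$. Then $y_0$ is affine in each $c_i$, and
\[
c_i\partial_{c_i}y_0\ =\ y_0+\frac{\sigma_i\sqrt{r_i}}{c_i\xi Z^2}\ \lesssim\ \frac1{\eta_i},\qquad\text{where }\eta_i=\min\Bigl(1,\frac{TC_i}{Z^2}\Bigr).
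\]
Thus $c^{-1/2}\cI$, together with the dyadic cutoffs, equals $(CT)^{-1/2}e(-\beta^2/\xi)V(\bfc)$ up to a negligible error. Here $V\lesssim1$, and in repeated differentiation with respect to one $c_i$ each $c_i\partial_{c_i}$ costs a factor $\lesssim1/\eta_i$. On the support of $V$ we have $|\beta|\lesssim T/Z^2$. So when the other moduli are fixed, $c_i$ lies in an interval of length $\lesssim\eta_iC_i$.

\medskip\noindent\emph{Step 3: The trivial bound.} We apply Lemma \ref{lem:reciprocity}. The right side of \eqref{eq:reciprocity} makes sense whenever $(b,hGR)=1$, whether or not the $b_i$ are pairwise coprime. The indicator of pairwise coprimality is $\sum_{\ell_i\mid b_i}\nu(\boldsymbol\ell)$. Here $\nu$ is multiplicative and supported on squarefree $\ell_i$, and a prime dividing exactly $j$ of the $\ell_i$ contributes $(-1)^j(1-j)$. In particular $\nu\lesssim1$, and $\ell=\ell_1\ell_2\ell_3\ell_4$ is squarefull. Write $b_i=\ell_ix_i$. Then
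\[
x_i\asymp X_i:=\frac{C_i}{g_i\ell_i},\qquad|h|\asymp H:=\frac T{DY},
\]
and we may assume $X_i,H\gg1$. For fixed $\bfg,\boldsymbol\ell$ we must estimate
\be\label{eq:block}
\frac{RD}{\sqrt{CT}}\sum_h\sum_{x_1,\dots,x_4}V\cdot F,
\ee
where $F$ is the right side of \eqref{eq:reciprocity} divided by $RD$ if $(b,hGR)=1$, and is zero otherwise. Since $|F|\le1$, \eqref{eq:YT} shows that \eqref{eq:block} is
\be\label{eq:blocktrivial}
\lesssim\ \frac{DHX_1X_2X_3X_4}{\sqrt{CT}}\ =\ \frac{\sqrt{CT}}{Yg\ell}\ \lesssim\ \frac{Z^{5/2}}{Yg\ell}.
\ee

The number $g$ is a squarefull number times a divisor of a power of $R$, and it also divides a power of $RD$. Hence, when $g$, $G$ and $\ell$ are restricted to dyadic ranges, there are $\lesssim\min(\sqrt g,D)\sqrt\ell$ pairs $(\bfg,\boldsymbol\ell)$. The sum of \eqref{eq:blocktrivial} over them is
\be\label{eq:firstbound}
\lesssim\ Z^{5/2}/\Xi,\qquad\text{where }\Xi=Y\sqrt\ell\,\max(\sqrt g,G).
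\ee

\medskip\noindent\emph{Step 4: Poisson summation in two moduli.} Put $P_i=Z/X_i\gtrsim1$, and relabel so that $P_1\ge P_2\ge P_3\ge P_4$. Since $P_1P_2P_3P_4=Yg\ell\lesssim\Xi^2$, we have
\be\label{eq:P}
P_2\lesssim\Xi,\qquad P_3\lesssim(Yg\ell)^{1/3}\lesssim\Xi^{2/3},\qquad P_3P_4\le(Yg\ell)^{1/2}\lesssim\Xi.
\ee
Fix $h,x_1,x_2$ with $(b_1b_2\ell_3\ell_4,hGR)=1$. Let $q_1$ be the largest divisor of $h$ coprime to $GR$; it is odd. Put $q=R|h|G$ and $q_2=q/q_1$. By the Chinese Remainder Theorem $F(x_3,x_4)=F_1F_2$, where $F_2$ has period $q_2$ and $|F_2|\le1$, while $F_1$ is supported on units modulo $q_1$ and is given there by
\[
F_1(x,y)\ =\ e\Bigl(\frac{vxy(\alpha+v_3\bar x+v_4\bar y)^2}{q_1}\Bigr),\qquad\alpha=u_1\bar b_1+u_2\bar b_2,
\]
with units $v,v_3,v_4$. Normalize the Fourier coefficients of periodic functions as mean values, and let $\Theta=\max|\widehat F_1|$.

By Step 2, the Fourier transform of $V$ in $(x_3,x_4)$ is $\lesssim\sqrt{\eta_3\eta_4}\,X_3X_4$. Moreover, after Poisson summation modulo $q$ only the frequencies with $|m_i|\lesssim M_i:=q/(\eta_iX_i)$ matter. We have $|\widehat F(\mathbf m)|\le\Theta|\widehat F_2(\bar q_1\mathbf m)|$. By Cauchy--Schwarz and Parseval, the sum of $|\widehat F_2(\bar q_1\mathbf m)|$ over these frequencies is $\lesssim\prod_{i=3,4}(1+M_i)^{1/2}(1+M_i/q_2)^{1/2}$. Therefore
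\be\label{eq:completion}
\sum_{x_3,x_4}V\cdot F\ \lesssim\ X_3X_4\cdot H\Theta\cdot\sqrt Q,\qquad Q=\prod_{i=3,4}\Bigl(\frac{\eta_i}H+\frac G{X_i}\Bigr)\Bigl(1+\frac H{\eta_iX_i}\Bigr).
\ee

We first bound $Q$. By \eqref{eq:csize} and \eqref{eq:YT}, $\eta_i/H\lesssim DY/Z$ and $H/\eta_i\lesssim Z/D$. By \eqref{eq:P}, $(1+P_3/D)(1+P_4/D)\lesssim(YG\ell)^{1/2}$. Also $D\le g^{3/4}$, because $g\le G^4$. Consequently
\begin{align}
Z^2Q\ &\lesssim\ \bigl(Y^2D^2+YgP_3+G^2P_3P_4\bigr)(YG\ell)^{1/2}\notag\\
&\lesssim\ \Xi^{13/4}+\Xi^{19/6}+\Xi^{7/2}\ \lesssim\ \Xi^{7/2}.\label{eq:Q}
\end{align}

Next we average $H\Theta$. Put $s=u_1b_2+u_2b_1$; a prime factor of $q_1$ divides $\alpha$ exactly when it divides $s$. Write $|h|=h_1h_2h_3h_4$, where $h_1=|h|/q_1$, $h_2$ is the squarefull part of $q_1$, and $h_3=(q_1/h_2,s)$. Rescaling $x$ and $y$ and applying Lemma \ref{lem:complete} at each prime gives $H\Theta\lesssim h_1\sqrt{h_2h_3}$. For given $h_1,h_2,h_3$ there are $\ll H/(h_1h_2h_3)$ values of $h_4$. So the sum of $H\Theta$ over $h$ is
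\[
\lesssim\ H\sum_{h_1}\sum_{h_2}h_2^{-1/2}\sum_{h_3\mid s,\ h_3\ll H}h_3^{-1/2}.
\]
As $h_1$ divides a power of $GR$, this is $\lesssim H$ if $s\ne0$, and $\lesssim H^{3/2}\lesssim HZ^{1/2}$ if $s=0$. If $s=0$ then $x_1$ determines $x_2$, so this happens for a proportion $\ll1/X_2\lesssim\Xi/Z$ of the pairs $(x_1,x_2)$. The mean of $H\Theta$ over $h,x_1,x_2$ is thus $\lesssim1+\Xi Z^{-1/2}$.

\medskip\noindent\emph{Step 5: Conclusion.} By Step 4, we may multiply the bound \eqref{eq:blocktrivial}, and with it \eqref{eq:firstbound}, by $Z^{-1}\Xi^{7/4}(1+\Xi Z^{-1/2})$. Each dyadic range therefore contributes
\[
\lesssim\ \min\Bigl(Z^{5/2}\Xi^{-1},\ Z^{3/2}\Xi^{3/4}\bigl(1+\Xi Z^{-1/2}\bigr)\Bigr).
\]
We use the first bound if $\Xi\ge Z^{6/11}$ and the second otherwise. In both cases the result is $\lesssim Z^{2-1/22}$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

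\subsection{Preliminaries}\label{sec:prelim}\ \\

Corollary \ref{cor:fourth} is too weak on the sparse set of squares, which we treat separately.

\begin{lem}\label{lem:squares}
For $X\le K^{4+\eps}$ we have $\sum_{u\le X}|E_\psi(u^2)|/u\ll K^{-1+\eps}$.
\end{lem}

\begin{proof}
By a dyadic decomposition and Cauchy--Schwarz, it suffices to prove that $\sum_uw(u/X)|E_\psi(u^2)|^2\ll XK^{-2+\eps}$ for a weight $w\ge0$. We may treat the two signs in \eqref{eq:E} separately. Expand the square. The moduli satisfy $c_1,c_2\ll XK^{-2+\eps}$, so $c_1c_2\ll XK^\eps$, and Poisson summation in $u$ modulo $c_1c_2$ leaves $O(K^\eps)$ frequencies. The factors $e(\pm2u/c_i)$ only shift the frequency. Each pair $c_1,c_2$ thus contributes at most $K^\eps(c_1c_2)^{-1/2}$ times the largest Fourier coefficient of $u\mapsto S(u^2,1;c_1)S(u^2,1;c_2)$.

These coefficients factor by \eqref{eq:twisted}. At an odd prime $p\,\|\,c_1c_2$ the factor is of the following shape, with $p\nmid a$:
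\[
\Bigl|\frac1p\sum_{u\bmod p}S(au^2,1;p)\,e\Bigl(\frac{mu}p\Bigr)\Bigr|\ =\ \frac1{\sqrt p}\,\Bigl|\sums_{x\bmod p}\Bigl(\frac xp\Bigr)e\Bigl(\frac{\bar x(1-\overline{4a}m^2)}p\Bigr)\Bigr|\ \le\ 1.
\]
At the other primes we use the Weil bound. If $n^\sharp$ denotes the squarefull part of $n=c_1c_2$, the total is
\[
\ll\ K^\eps\sum_{n\ll X^2K^{-4+\eps}}\sqrt{n^\sharp/n}\ \ll\ XK^{-2+\eps}.\qedhere
\]
\end{proof}

We next separate the four families. By a partition of unity we may assume that $\Phi$ is supported in the interior of a closed box $I_1\times\dots\times I_4\subset\Omega$. The intervals $I_i$ are then pairwise disjoint. Choose weights $\chi_i$ supported in $I_i$ with $\prod\chi_i(t_i)=1$ on the support of $\Phi$. Any smooth $F$ supported where $\Phi$ is satisfies
\be\label{eq:separation}
F(\bft)\ =\ \int\widehat F(\boldsymbol\nu)\prod_i\psi_i(t_i)\,d\boldsymbol\nu,\qquad\psi_i(t)=\chi_i(t)e(\nu_it).
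\ee
Our estimates for these $\psi_i$ lose a fixed power of $1+|\boldsymbol\nu|$, which the decay of $\widehat F$ absorbs. If $\Phi$ is replaced by $\prod\psi_i(t_i)$ in \eqref{eq:average}, the average of $\prod\lambda_{f_i}(m_i)$ becomes $\prod\Delta_i(m_i)$, where $\Delta_i=\Delta_{\psi_i}$.

\subsection{The First Moment}\ \\

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Insert \eqref{eq:afe} in \eqref{eq:average}, and write the harmonic sum of $\lambda_\bff(n)$ over $f_i\in\cH_{k_i}$ as $a(n)$ plus a remainder. By Lemma \ref{lem:coefficients}(2),
\[
2\sum_n\frac{a(n)}{\sqrt n}\mathcal V(n,\bft)=\frac1{\pi i}\int_{(2)}\frac{\gamma(\frac12+u,\bft)}{\gamma(\frac12,\bft)}\zeta(1+2u)\zeta(2+4u)^2\zeta(3+6u)\,e^{u^2}\frac{du}u.
\]
Moving the contour to $\Re u=-1/8$, past the double pole at $u=0$, we obtain
\[
\zeta(2)^2\zeta(3)\Bigl(\frac{\gamma'}\gamma(\tfrac12,\bft)+C_0\Bigr)+O(K^{-1}).
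\]
By Stirling's formula $\frac{\gamma'}\gamma(\frac12,\bft)=8\log\frac K{4\pi}+\log P(\bft)+O(K^{-1})$. Replacing the sum over the $k_i$ by an integral gives the main term of \eqref{eq:moment}, with error $O(K^{-1+\eps})$.

In the remainder we use a smooth partition $1=\sum_Nw_0(n/N)$, with $N$ a power of $2$ and $w_0$ supported in $[1/2,2]$. By \eqref{eq:Vbound} we need only consider $N\le K^{8+\eps}$. We apply \eqref{eq:separation} to $F(\bft)=\Phi(\bft)\mathcal V(Ny,\bft)w_0(y)y^{-1/2}$, all of whose derivatives in $\bft$ and $y$ are $O(K^\eps)$. By \eqref{eq:coefficients} it is then enough to show that, for some absolute $\delta'>0$,
\be\label{eq:remainder}
\sum_nw\Bigl(\frac nN\Bigr)\sum_\bfd M(n,\bfd)\Bigl(\prod_i\Delta_i(n/d_i^2)-\prod_i\Delta_i^0\,\delta_{n,d_i^2}\Bigr)\ \ll\ N^{1/2}K^{-\delta'},
\ee
where the $\psi_i$ have disjoint supports. We expand the first product using \eqref{eq:Delta}. Let $\theta>0$ be small. The terms that survive are of three kinds.

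\medskip\noindent\emph{Mixed terms.} Suppose a term contains both a factor $\delta_{n,d_i^2}$ and a factor $E_j(n/d_j^2)$. Then $n=v^2$ and $n/d_j^2=u^2$ with $u\mid v$. We bound the other factors by $K^\eps$. By Lemma \ref{lem:squares} these terms contribute
\[
\ll\ K^\eps\sum_{v\le\sqrt{2N}}\ \sum_{u\mid v}|E_j(u^2)|\ \ll\ N^{1/2}K^{-1+\eps}.
\]

\medskip\noindent\emph{Terms $\prod E_i(n/d_i^2)$ with some $d_j>K^\theta$.} Since $N^{1/2}\le K^{4+\eps}$, Corollary \ref{cor:fourth} gives, for $B\ge1$,
\[
\sum_{n\le2N}\Bigl(\sum_{d^2\mid n,\ d\ge B}|E_i(n/d^2)|\Bigr)^4\ll K^\eps\sum_{d\ge B}\ \sum_{m\le2N/d^2}|E_i(m)|^4\ll K^\eps N^{1/2}\bigl(B^{-1}+K^{-1/22}\bigr).
\]
We apply H\"older's inequality, with $B=K^\theta$ for $i=j$ and $B=1$ for the other indices. For $\theta\le1/22$ these terms contribute $\ll N^{1/2}K^{-\theta/4+\eps}$.

\medskip\noindent\emph{Terms $\prod E_i(n/d_i^2)$ with all $d_i\le K^\theta$.} By Lemma \ref{lem:coefficients}(1), each $\bfd$ contributes
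\[
\sum_{l\mid d^2}M'(l,\bfd)\sum_nw\Bigl(\frac{ln}N\Bigr)\prod_iE_i(r_in),\qquad r_i=l/d_i^2.
\]
The $r_i$ are integers with a common squarefree part, and $2r_1r_2r_3r_4\le2K^{32\theta}$. The second assertion of Theorem \ref{thm:key} therefore applies. The total over $\bfd$ is $\ll N^{1/2}K^{A\theta-1/22+\eps}$ with $A$ absolute.

\medskip
Choosing $\theta$ small enough proves \eqref{eq:remainder}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonvanishing}]
Take $\Phi\ge0$ supported in $\Omega'$ and not identically zero. Then $\langle L(1/2,\bff)\rangle\ge1$ for large $K$. By \eqref{eq:afe} and Deligne's bound, $L(1/2,\bff)\ll K^{4+\eps}$. Also $L(1,\sym^2f)\gg k^{-\eps}$ by \cite{HL}, so each quadruple has weight $O(K^{-8+\eps})$ in \eqref{eq:average}. Hence $\gg K^{4-\eps}$ of the terms are positive.
\end{proof}

\subsection{The $1$-Level Density}\ \\

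\begin{proof}[Proof of Theorem \ref{thm:density}]
We use the argument of \cite{DM}, with Corollary \ref{cor:fourth} in place of pointwise bounds for the separate families. Put $\mathcal L=16\log K$. The explicit formula \cite[Theorem 5.12]{IK} and Stirling's formula give
\[
\sum_{\gamma_\bff}\phi\Bigl(\frac{\gamma_\bff\mathcal L}{2\pi}\Bigr)=\widehat\phi(0)-\frac2{\mathcal L}\sum_{j=1}^2\sum_p\frac{\log p}{p^{j/2}}\,\widehat\phi\Bigl(\frac{j\log p}{\mathcal L}\Bigr)\prod_i{\rm tr}\,A_{f_i}(p)^j+O\Bigl(\frac1{\mathcal L}\Bigr),
\]
where Deligne's bound has been used for the higher prime powers. Only terms with $p^j\le K^{8-\eta}$ occur, for some $\eta>0$. We average and separate the families by \eqref{eq:separation}.

For $j=1$ the product of traces has average $\prod E_i(p)$. By H\"older's inequality and Corollary \ref{cor:fourth} on dyadic ranges, these terms contribute $\ll K^\eps(K^{-\eta/2}+K^{-1/22})$.

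For $j=2$ we have ${\rm tr}\,A_f(p)^2=\lambda_f(p^2)-1$, so the average is
\[
\prod_i\bigl(E_i(p^2)-\Delta_i(1)\bigr)\ =\ (-1)^4\prod_i\Delta_i(1)+O\Bigl(\sum_i|E_i(p^2)|\Bigr).
\]
The error contributes $O(K^{-1+\eps})$ by Lemma \ref{lem:squares}. By the Prime Number Theorem the main term contributes $-\frac12\phi(0)\langle1\rangle+O(1/\mathcal L)$. This proves \eqref{eq:density}.

For the last assertion we argue as in \cite{ILS}. Smoothing the Fej\'er kernel gives an admissible $\phi\ge0$ with $\phi(0)=1$ and $\widehat\phi(0)\le2+\eps$. Under GRH, \eqref{eq:density} shows that the mean order of vanishing at $1/2$ is at most $3/2+\eps+o(1)$. Each order is even, so the proportion that vanishes is at most $3/4+\eps+o(1)$.
\end{proof}

\appendix

\section{Averages of Bessel Functions}\label{sec:bessel}

We prove Lemma \ref{lem:bessel}. The Petersson formula gives
\[
E_\psi(m)=\sum_{c\ge1}\frac{S(m,1;c)}cB_\psi\Bigl(\frac{4\pi\sqrt m}c\Bigr),\qquad B_\psi(x)=\frac{4\pi}K\sum_{k\ {\rm even}}i^k\psi\Bigl(\frac{k-1}K\Bigr)J_{k-1}(x).
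\]
The Jacobi--Anger expansion says that $\sum_{l\ {\rm odd}}i^{l+1}J_l(x)e(lt)=-\sin(x\cos2\pi t)$, the sum being over odd $l\in\Z$. By Fourier inversion,
\be\label{eq:Bintegral}
B_\psi(x)\ =\ -4\pi\int_{-\infty}^\infty\widehat\psi(Kt)\sin(x\cos2\pi t)\,dt.
\ee

Since $\psi$ vanishes near $0$, all moments of $\widehat\psi$ vanish. For $j\ge1$ the $j$-th derivative in $t$ of $\sin(x\cos2\pi t)$ is $\ll_j\min(x,1)(1+\sqrt x+x|t|)^j$. Taylor's theorem at $t=0$ now shows that
\be\label{eq:Bsmall}
B_\psi(x)\ \ll_A\ \min(x,1)K^{-A}\qquad\text{for }x\le2K^{2-\eps}.
\ee

Choose a smooth $\chi$ supported in $[-1/3,1/3]$ with $\sum_{n\in\Z}\chi(t-n/2)=1$. In \eqref{eq:Bintegral} we may replace $\widehat\psi(Kt)$ by $\chi(t)\sum_n(-1)^n\widehat\psi(K(t+n/2))$. The substitution $v=\sqrt2\sin\pi t$ then gives
\[
B_\psi(x)\ =\ \int F(v)\sin(x-xv^2)\,dv,
\]
where $F$ is smooth, compactly supported and independent of $x$, with $F^{(j)}(v)\ll_j K^j(1+K|v|)^{-2}$. Hence $\widehat F(z)\ll_A K^{-1}(1+|z|/K)^{-A}$. By \eqref{eq:fresnel},
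\[
B_\psi(x)\ =\ x^{-1/2}\sum_\pm e^{\pm ix}\,\widetilde W^\pm(x),
\]
where $\widetilde W^\pm(x)$ is a constant multiple of $\int\widehat F(z)e(\pm\pi z^2/(2x))\,dz$. It follows that $(x\partial_x)^j\widetilde W^\pm\ll_j(1+K^2/x)^j$. Let $W_\psi^\pm$ be $\widetilde W^\pm$ times a smooth cutoff that vanishes for $x\le K^{2-\eps}$ and equals $1$ for $x\ge2K^{2-\eps}$. Then \eqref{eq:E} follows from \eqref{eq:Bsmall} and the Weil bound.

Finally, $\int_0^\infty J_l(x)J_{l'}(x)\,dx/x=0$ for distinct odd positive $l,l'$ (see \cite[\S13.41]{Wa}). So $\int_0^\infty B_\psi B_{\psi'}\,dx/x=0$ when $\psi$ and $\psi'$ have disjoint supports. By \eqref{eq:Bsmall}, inserting the cutoffs changes this integral by a negligible amount. The terms $e^{\pm2ix}W_\psi^\pm W_{\psi'}^\pm x^{-2}$ have negligible integrals, by repeated integration by parts. What remains is \eqref{eq:orthogonality}. \hfill$\Box$

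\begin{thebibliography}{CFKRS}

\bibitem[BK]{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019), 1109--1177.

\bibitem[BLM]{BLM} V. Blomer, X. Li and S. D. Miller, \emph{A spectral reciprocity formula and non-vanishing for $L$-functions on ${\rm GL}(4)\times{\rm GL}(2)$}, J. Number Theory \textbf{205} (2019), 1--43.

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. Farmer, J. Keating, M. Rubinstein and N. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

\bibitem[DM]{DM} E. Due\~nez and S. J. Miller, \emph{The effect of convolving families of $L$-functions on the underlying group symmetries}, Proc. London Math. Soc. (3) \textbf{99} (2009), 787--820.

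\bibitem[FW]{FW} B. Feigon and D. Whitehouse, \emph{Exact averages of central values of triple product $L$-functions}, Int. J. Number Theory \textbf{6} (2010), 1609--1624.

\bibitem[GS]{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. \textbf{14} (2001), 79--107.

\bibitem[Gu]{Gu} B. Guan, \emph{Averages and nonvanishing of central values of triple product $L$-functions}, arXiv:2101.12400.

\bibitem[He]{He} P. E. Herman, \emph{Beyond endoscopy for the Rankin--Selberg $L$-function}, J. Number Theory \textbf{131} (2011), 1691--1722.

\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero} (with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman), Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem[Hu]{Hu} B. Huang, \emph{Mixed moments of Hecke eigenforms and $L$-functions}, arXiv:2510.01835.

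\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications \textbf{53}, AMS, Providence, 2004.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{91} (2000), 55--131.

\bibitem[JPS]{JPS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[KaSa]{KaSa} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[KMV]{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

\bibitem[LT]{LT} J.-G. Luque and J.-Y. Thibon, \emph{Polynomial invariants of four qubits}, Phys. Rev. A \textbf{67} (2003), 042303.

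\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de ${\rm GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem[Ram]{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for ${\rm SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem[Sh]{Sh} A. Shashkov, \emph{Low lying zeros of Rankin--Selberg $L$-functions}, arXiv:2308.16302.

\bibitem[WW]{WW} H. Wang and X. Wang, \emph{Second moments and non-vanishing of Rankin--Selberg $L$-functions in the weight aspect}, arXiv:2611.41521.

\bibitem[Wa]{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
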